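\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\def\ee{\varepsilon}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\R{\mathbb{R}}
\def\e{{\rm e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Slow manifolds for slow-fast, piecewise-linear, continuous systems of ODEs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a slow-fast, piecewise-linear, continuous system the critical manifold has a corner, and there Fenichel's theorem gives no information. For the slow-fast observer canonical form, Simpson proved that orbits near a globally stable critical manifold stay near it, and left open whether a slow manifold exists. In this paper we give a necessary and sufficient condition for a critical manifold with attracting pieces to perturb to a uniformly Lipschitz invariant manifold. The condition involves only the fast subsystem, driven by polynomial inputs. When it holds, the slow manifold is $C^1$ except at the boundary equilibrium, and attracts exponentially with asymptotic phase. Global stability is strictly stronger, and is exactly what is needed for this attraction to be global. We also disprove Simpson's conjectured criterion for global stability for every number $k \ge 3$ of fast variables, and obtain a centre manifold theorem for boundary equilibrium bifurcations.
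\end{abstract}

\section{Introduction}

Invariant manifolds allow a large system of ODEs to be replaced by a small one without losing its long-term dynamics. For smooth systems with time-scale separation parameter $\ee$, they are supplied by Fenichel's theorem \cite{Fe79}: a normally hyperbolic critical manifold $\cM_0$ perturbs to a slow manifold $\cM_\ee$.

Piecewise-smooth systems have no comparable general theory \cite{DiBu08}. Near a boundary equilibrium bifurcation (BEB) a continuous system is approximately piecewise-linear (PWL). Each linear piece has a slow manifold \cite{PrTe16}, but these do not join up on the switching manifold. The case of one fast and one slow variable is treated in \cite{KoGl11}. Other reductions use invariant cones \cite{WeKu12} or, for maps, an eigenvalue shared by both pieces \cite{Si25}. One obstacle is that two stable linear pieces need not make a stable system in three or more dimensions \cite{CaFr06,LlZh21}.

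The closest work to ours is that of Simpson \cite{Si18}, who introduced the slow-fast observer canonical form (SFOCF), with $k$ fast and $m$ slow variables. He showed that if $\cM_0$ is globally stable, then over a trapping region orbits starting $\cO(\ee)$-close to $\cM_0$ remain so. He left open the existence of $\cM_\ee$. He also conjectured that global stability follows from stability of the two fast pieces and of the boundary equilibrium of the fast subsystem. (We have not been able to consult the later version \cite{Si22}; all comparisons and numbering refer to \cite{Si18}.)

The main result of this paper is that the SFOCF has a slow manifold if and only if $\cM_0$ is {\em passable}. This means that when the fast subsystem is driven by any non-zero polynomial of degree at most $m$, the solution arriving from $t=-\infty$ eventually stops switching. Global stability implies passability, so under the hypothesis of \cite{Si18} the trapping neighbourhood is replaced by an invariant manifold that attracts every orbit, and no trapping region is needed. We show that $\cM_0$ can be passable even when the boundary equilibrium of the fast subsystem is unstable. We also show that the conjecture is false, and that under its hypotheses there may be neither a slow manifold nor a trapping neighbourhood.

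Two standard ideas are used: rescaling near a non-hyperbolic point, as in the blow-up method \cite{KrSz01}, and the graph transform \cite{HiPu77}. The view of a crossing as a passage of the fast subsystem through $y_1=0$ appears informally in \cite[\S 4.2]{Si18}. The additional observation is that, after rescaling, the input is a polynomial, and a polynomial is close to its roots for only a bounded time. This controls tangencies of all orders at once.

In \S\ref{sec:coords} we recall the SFOCF and rescale it, and in \S\ref{sec:limit} we study the limiting system. The main theorems and the two examples are in \S\ref{sec:full}. Nonlinear terms are included in \S\ref{sec:beb}, and \S\ref{sec:conc} lists what remains open. Three longer proofs are given in appendices.

\section{Coordinates and earlier results}
\label{sec:coords}

We write $s^-=\min(s,0)$ and $s^+=\max(s,0)$, and let $J$ denote the shift $(z_1,\ldots,z_j)\mapsto(z_2,\ldots,z_j,0)$ in any dimension. Norms are Euclidean. The letter $C$ denotes positive constants, independent of $\ee$, that may change from line to line.

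\subsection{The slow-fast observer canonical form}

The SFOCF has fast variable $x\in\R^k$, slow variable $y\in\R^m$, and parameter $\mu$, where $k,m \ge 1$. With $w=(y,\mu)\in\R^{m+1}$ it reads
\begin{equation}
\begin{split}
\dot x &= Jx-a^L(\ee)x_1^- -a^R(\ee)x_1^+ +e_kw_1,\\
\dot w &= \ee\left(Jw-b^L(\ee)x_1^- -b^R(\ee)x_1^+\right).
\end{split}
\label{eq:sfocf}
\end{equation}
For $X=L,R$, the vectors $a^X$ and $b^X$ are $C^1$ functions of $\ee\in[0,\ee_1]$, and the last component of $b^X$ is zero. Let $A_X=J-a^X(0)e_1^{\sf T}$. Its characteristic polynomial is $\chi_X(\lambda)=\lambda^k+a_1^X(0)\lambda^{k-1}+\cdots+a_k^X(0)$. As in \cite{Si18}, {\em we assume throughout that all eigenvalues of $A_L$ and $A_R$ have negative real part}. In particular $a_k^X(0)>0$.

The layer equation is
\begin{equation}
\dot x=f(x)+e_ky_1,\qquad f(x)=Jx-a^L(0)x_1^- -a^R(0)x_1^+ .
\label{eq:layer}
\end{equation}
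The last component of $f(x)$ determines $x_1$, and then the others determine $x_2,\ldots,x_k$, so $f$ has a Lipschitz inverse. Thus \eqref{eq:layer} has a unique equilibrium $H(y_1)$, whose first component has the sign of $y_1$. The critical manifold $\cM_0$ is the graph $x=H(y_1)$. It is {\em globally stable} if $H(y_1)$ is globally asymptotically stable for every $y_1$. By \cite[Lemma 3.2]{Si18}, this is equivalent to the existence of $\alpha,\beta_0>0$ such that all solutions of \eqref{eq:layer} satisfy
\begin{equation}
|x(t)-H(y_1)|\le\alpha\e^{-\beta_0t}|x(0)-H(y_1)|,\qquad t\ge0 .
\label{eq:ges}
\end{equation}

Now fix $\mu$. Let $\Omega\subset\R^m$ be compact, with smooth boundary on which the slow flow on $\cM_0$ points strictly inwards. Theorem 4.1 of \cite{Si18} states that if $\cM_0$ is globally stable, then there exist $M,N>0$ such that, for small $\ee$ and all $t \ge 0$,
\begin{equation}
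y(0)\in\Omega,~|x(0)-H(y_1(0))|\le\ee M
\quad\Longrightarrow\quad
y(t)\in\Omega,~|x(t)-H(y_1(t))|\le\ee N .
\label{eq:simpson}
\end{equation}
Conjecture 3.3 of \cite{Si18} states that $\cM_0$ is globally stable whenever $H(0)$ is asymptotically stable.

\subsection{A rescaling}

Let $v=S_\ee w=(w_1,\ee w_2,\ldots,\ee^mw_{m+1})$. This returns \eqref{eq:sfocf} to the ordinary observer canonical form, which we write as
\begin{equation}
\dot x=f(x)+e_kv_1+R_1(x,v),\qquad \dot v=Jv+R_2(x,v).
\label{eq:pert}
\end{equation}
Here $R=(R_1,R_2)$ has the form $r^Lx_1^-+r^Rx_1^+$ with $r^L,r^R=\cO(\ee)$, and the $j$th component of $R_2$ is $\cO(\ee^j|x_1|)$. This system is positively homogeneous: positive multiples of solutions are solutions.

\section{The slow-fast limit at the switching manifold}
\label{sec:limit}

Here we study \eqref{eq:pert} with $R=0$. Then $p(t)=v_1(t)$ is a polynomial of degree at most $m$, we have $v(t)=(p(t),p'(t),\ldots,p^{(m)}(t))$, and $x$ solves the {\em passage equation}
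\begin{equation}
\dot x=f(x)+e_kp(t).
\label{eq:passage}
\end{equation}
Unless stated otherwise, polynomial inputs are non-zero and have degree at most $m$.

\subsection{Passability}

The linear equation $\dot x=A_Xx+e_kp(t)$ has the polynomial solution $\Pi_Xv(t)$, where $\Pi_X=-\sum_{j=0}^mA_X^{-j-1}e_ke_{j+1}^{\sf T}$. Note that $e_1^{\sf T}\Pi_Xe_1=1/a_k^X(0)>0$. Let $\Pi(v)=\Pi_Lv$ if $v_1<0$, and $\Pi(v)=\Pi_Rv$ if $v_1>0$. By factoring $p$, if every complex root of $p$ is at distance at least $\varrho$ from $t$, then
\begin{equation}
|p^{(j)}(t)|\le(m/\varrho)^j|p(t)|,\qquad j\ge0 .
\label{eq:roots}
\end{equation}
Fix $K\ge1$ and $\beta>0$ with $\|\e^{tA_X}\|\le K\e^{-2\beta t}$ for $t\ge0$. By \eqref{eq:roots} we can fix $r,c_0>0$, independent of $p$, such that
\begin{equation}
|p'(t)|\le\beta|p(t)|,\qquad e_1^{\sf T}\Pi(v(t))/p(t)\ge c_0 ,
\label{eq:regular}
\end{equation}
whenever $t$ is at distance at least $r$ from every root. We call such times {\em regular}. Let $\delta_0=c_0/(2K)$.

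\begin{lemma}
\label{le:quiet}
Suppose all times in $[t_0,t_1]$ are regular, and a solution of \eqref{eq:passage} satisfies $|x(t_0)-\Pi(v(t_0))|\le\delta_0|p(t_0)|$. Then for all $t\in[t_0,t_1]$ we have $x_1(t)p(t)>0$ and
\[
|x(t)-\Pi(v(t))|\le K\delta_0\e^{-\beta(t-t_0)}|p(t)| .
\]
\end{lemma}

\begin{proof}
While $x_1p>0$, the difference $\xi=x-\Pi(v)$ solves $\dot\xi=A_X\xi$ for a fixed $X$. The bound then follows from $|p(t_0)|\le\e^{\beta(t-t_0)}|p(t)|$. By \eqref{eq:regular} the bound keeps $x_1/p\ge c_0/2$.
\end{proof}

By \eqref{eq:regular}, $\Pi(v(t))$ solves \eqref{eq:passage} on any interval of regular times. Let $x^p$ be the solution that equals $\Pi(v(t))$ for all large negative $t$.

\begin{definition}
The polynomial $p$ is {\em captured} if $x^p_1(t)\ne0$ for all sufficiently large $t$. The critical manifold is {\em passable} if every non-zero polynomial of degree at most $m$ is captured.
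\end{definition}

Passability depends only on $A_L$, $A_R$, and $m$. Constants are always captured, and capture is unaffected by time translation and positive scaling. So for $m=1$ only the two {\em ramps} $p=\pm t$ need to be tested.

A solution that eventually stays on side $X$ differs from $\Pi_Xv(t)$ by a solution of $\dot\xi=A_X\xi$. The latter decays forwards in time and, unless zero, grows exponentially backwards in time. This gives two facts that we use repeatedly.
\begin{itemize}
\item[(F1)] Capture of $p$ is equivalent to each of the following, as $t\to\infty$: $x^p-\Pi(v)\to0$; and $x^p-H(p)=o(|p|)$.
\item[(F2)] The only solution of \eqref{eq:passage} with $x-H(p)=o(|p|)$ as $t\to-\infty$ is $x^p$.
\end{itemize}

\subsection{The limiting manifold}

For $v\ne0$ let $h_0(v)=x^p(0)$, where $p$ is the polynomial with $v(0)=v$, and let $h_0(0)=0$. Then $h_0$ is positively homogeneous, $h_0(y_1e_1)=H(y_1)$, and the graph of $h_0$ is invariant under \eqref{eq:pert} with $R=0$. Continuity of $h_0$ is not automatic, because a small change to $p$ can create roots in the distant past.

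\begin{lemma}
\label{le:cont}
If $\cM_0$ is passable, then $h_0$ is continuous.
\end{lemma}

\begin{proof}
Let $p_j\to p\ne0$. We show that $x^{p_j}\to x^p$ locally uniformly along a subsequence. This gives continuity for $v \ne 0$, and homogeneity then gives it at $v=0$.

We may assume that the $p_j$ have equal degrees, and that the real and imaginary parts of their roots converge in $[-\infty,\infty]$. Call a root {\em early} if its real part tends to $-\infty$ and its imaginary part stays bounded. We use induction on the number of early roots. Choose $T$ so that every root of $p$ has real part greater than $-T+r$. For large $j$, only early roots of $p_j$ can be within distance $r$ of $(-\infty,-T]$. Since $x^p(-T)=\Pi(v(-T))$, it suffices to show that
\begin{equation}
x^{p_j}(-T)-\Pi(v_j(-T))\to0 ,
\label{eq:contGoal}
\end{equation}
where $v_j(t)$ is the vector of derivatives of $p_j$. If there are no early roots, this difference is zero for large $j$.

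Otherwise let $s_j$ be the largest real part of an early root, and let $q_j=p_j(\cdot+s_j)/|v_j(s_j)|$. Along a subsequence $q_j\to q\ne0$, and the $q_j$ have fewer early roots than the $p_j$. By induction we may assume $x^{q_j}\to x^q$. As $q$ is captured, (F1) gives $T'>r$ at which $x^q$ satisfies the inequality assumed in Lemma \ref{le:quiet} strictly. Hence, for large $j$, $x^{p_j}$ satisfies it at time $s_j+T'$. The interval $[s_j+T',-T]$ is regular for $p_j$ and its length tends to infinity, so Lemma \ref{le:quiet} gives \eqref{eq:contGoal}.
\end{proof}

\begin{lemma}
\label{le:global}
If $\cM_0$ is globally stable then it is passable, for every $m$. Moreover, every solution of \eqref{eq:pert} with $R=0$ satisfies $x(t)-h_0(v(t))\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For $p=0$ the last claim is \eqref{eq:ges}. Otherwise let $E=|x-H(p)|$ and choose $T$ with $\alpha\e^{-\beta_0T}\le\frac12$. As in \cite{Si18}, we compare with the layer equation frozen at $y_1=p(t)$. Gr\"onwall's inequality gives
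\[
E(t+s)\le\alpha\e^{-\beta_0s}E(t)+C\max_{[t,t+T]}|p'|,\qquad 0\le s\le T .
\]
Since $p'/p\to0$, it follows that $E/|p|\to0$. So every solution, including $x^p$, eventually stays on the side given by the sign of $p$, and its difference from $\Pi(v(t))$ tends to zero.
\end{proof}

For $k\le2$ global stability always holds (cf.~\cite{LlZh21}). This is clear for $k=1$. For $k=2$ write $a_j(s)=a_j^L(0)s^-+a_j^R(0)s^+$ and $x^*=H(y_1)$. The function $\frac12(x_2-x_2^*)^2+\int_{x_1^*}^{x_1}(a_2(s)-y_1)\,ds$ is proper and has derivative $-(a_1(x_1)-a_1(x_1^*))(a_2(x_1)-a_2(x_1^*))\le0$, and LaSalle's principle applies.

\section{Slow manifolds of the full system}
\label{sec:full}

\subsection{Existence and attraction}

\begin{definition}
A {\em slow manifold} of \eqref{eq:sfocf} is a family of functions $H_\ee:\R^{m+1}\to\R^k$, defined for all sufficiently small $\ee>0$ and having a common Lipschitz constant, whose graphs $\cM_\ee=\{x=H_\ee(w)\}$ are invariant.
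\end{definition}

Closeness to $\cM_0$ need not be assumed. On $\cM_\ee$ we have $|\dot x|\le C|\dot w|$, so $|f(x)+e_kw_1|\le C\ee(|x|+|w|)$. Since $f^{-1}$ is Lipschitz, for small $\ee$
\begin{equation}
|H_\ee(w)-H(w_1)|\le C\ee|w| .
\label{eq:close}
\end{equation}

\begin{theorem}
\label{th:iff}
The system \eqref{eq:sfocf} has a slow manifold if and only if $\cM_0$ is passable.
\end{theorem}

\begin{theorem}
\label{th:props}
Suppose $\cM_0$ is passable. Then there are a slow manifold and constants $C,\gamma,\delta>0$ such that the following hold for all small $\ee>0$.
\begin{itemize}
\item[(a)] $H_\ee$ is positively homogeneous and $C^1$ on $\R^{m+1}\setminus\{0\}$, and
\[
|H_\ee(w)-h_0(S_\ee w)|\le C\ee|S_\ee w| .
\]
\item[(b)] For a solution of \eqref{eq:sfocf} let $d(t)=|x(t)-H_\ee(w(t))|$. If $d(0)\le\delta|S_\ee w(0)|$, then there is a solution $(x_*,w_*)$ in $\cM_\ee$ such that, for all $t\ge0$,
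\begin{equation}
|x(t)-x_*(t)|\le C\e^{-\gamma t}d(0),\qquad |w(t)-w_*(t)|\le C\ee\,\e^{-\gamma t}d(0).
\label{eq:phase}
\end{equation}
\end{itemize}
The restriction on $d(0)$ in (b) can be dropped if and only if $\cM_0$ is globally stable.
\end{theorem}

So for $\mu\ne0$ the corner of $\cM_0$ is smoothed out completely. If $a^L(0)\ne a^R(0)$, then $H_\ee$ is not $C^2$ where an orbit crosses $x_1=0$ transversally, because there $\ddot x$ jumps by an amount of order $|\dot x_1|$ while $\ddot w$ jumps by only $\cO(\ee|\dot x_1|)$.

Theorem \ref{th:props} contains \eqref{eq:simpson}, with $M$ arbitrary. Indeed, under global stability \eqref{eq:close} and \eqref{eq:phase} give $x-H(y_1)=\cO(\ee)$ for as long as $y\in\Omega$, and then $\dot y$ points inwards on $\partial\Omega$.

The proofs rest on the following result, established in Appendix \ref{app:persist}. We allow general $R$ for use in \S\ref{sec:beb}.

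\begin{proposition}
\label{pr:persist}
Suppose $\cM_0$ is passable. There exist $\eta_0,C,\gamma,\delta>0$ such that if $R(0)=0$ and $R$ has Lipschitz constant $\eta\le\eta_0$, then \eqref{eq:pert} has an invariant graph $x=h(v)$ with the following properties.
\begin{itemize}
\item[(a)] $h$ and $h_0$ are $C$-Lipschitz, and $|h(v)-h_0(v)|\le C\eta|v|$.
\item[(b)] The quantity $d=|x-h(v)|$ satisfies $d(t)\le C\e^{-\gamma t}d(0)$ for $t\ge0$ whenever $d(0)\le\delta|v(0)|$. If $\cM_0$ is globally stable this holds for every solution.
\item[(c)] If $R=r^Lx_1^-+r^Rx_1^+$, then $h$ is positively homogeneous and $C^1$ for $v\ne0$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{th:iff} and \ref{th:props}]
The necessity of passability is proved in Appendix \ref{app:nec}. Suppose $\cM_0$ is passable. Apply Proposition \ref{pr:persist} with $\eta=\cO(\ee)$ and let $H_\ee=h\circ S_\ee$. Since $\|S_\ee\|\le1$, this is a slow manifold, and (a) holds.

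Let $\psi_t$ be the flow of the equation for $w$ obtained by putting $x=H_\ee(w)$ in \eqref{eq:sfocf}. Its right-hand side is $C\ee$-Lipschitz, and $w(t)$ solves it up to an error of at most $C\ee d(t)$. Suppose $d(t)\le C\e^{-\gamma t}d(0)$. For $t'\ge t \ge 0$ and small $\ee$, Gr\"onwall's inequality, applied backwards from $t'$, gives
\[
|\psi_{t-t'}(w(t'))-w(t)|\le C\ee\int_t^{t'}\e^{C\ee(s-t)}d(s)\,ds\le C\ee\,\e^{-\gamma t}d(0).
\]
Let $w_*(0)$ be a limit point of $\psi_{-t'}(w(t'))$ as $t'\to\infty$, and let $w_*(t)=\psi_t(w_*(0))$ and $x_*=H_\ee(w_*)$. Then \eqref{eq:phase} holds. This proves (b), with no restriction on $d(0)$ if $\cM_0$ is globally stable.

Conversely, if \eqref{eq:phase} holds for all solutions then so does $d(t)\le C\e^{-\gamma t}d(0)$. Letting $\ee\to0$ with $t$ and the initial point fixed, and using \eqref{eq:close}, gives \eqref{eq:ges}.
\end{proof}

\subsection{Two examples without global stability}

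We now show that stability of $H(0)$ is neither sufficient nor necessary for a slow manifold to exist. By the remark after Lemma \ref{le:global}, both examples need $k\ge3$.

It is useful to work with $u=x_1$. With $D=\frac{d}{dt}$, equation \eqref{eq:passage} gives
\begin{equation}
\chi_L(D)u^-+\chi_R(D)u^+=p
\label{eq:scalar}
\end{equation}
in the sense of distributions. Conversely, any continuous solution $u$ yields a solution of \eqref{eq:passage} on solving its first $k-1$ rows for $x_2,\ldots,x_k$. Suppose we start with $k=3$ and multiply both $\chi_L$ and $\chi_R$ by $(\lambda+1)^{k-3}$. Then $u$ solves the new equation if and only if it solves the old one with an input $\tilde p$ satisfying $(D+1)^{k-3}\tilde p=p$. Taking $\tilde p$ to be a polynomial shows that this operation preserves passability, failure of capture for a ramp, and the existence of non-convergent or unbounded solutions for a constant input. If $p=0$ then $\tilde p$ decays exponentially. Hence exponential stability of $H(0)$ is also preserved: by Gr\"onwall's inequality $u\to0$, so $x\to0$, and homogeneity does the rest, as in the proof below. It therefore suffices to treat $k=3$.

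\begin{theorem}
\label{th:counter}
Let $k\ge3$, $\chi_L=(\lambda+1)^k$, and $\chi_R=(\lambda+100)^3(\lambda+1)^{k-3}$. Then $H(0)$ is globally asymptotically stable, but $H(1)$ does not attract all solutions of its layer equation. Thus Conjecture 3.3 of \cite{Si18} is false.

Moreover, $p(t)=t$ is not captured, so there is no slow manifold for any $m$. Also \eqref{eq:simpson} fails, for all $M$ and $N$, whenever the interior of $\Omega$ contains a point with $w_1=0$ and $w_2>0$.
\end{theorem}

An instance of the last statement is $m=\mu=1$, $b_1^X=a_k^X$, and $\Omega=[-1,2]$.

\begin{proof}
Let $k=3$, and put $\ell=1$ on the left and $\ell=100$ on the right. While a solution remains on one side after a time $t_0$, the function $U(s)=\e^{\ell s}u(t_0+s)$ satisfies $U'''=\e^{\ell s}p(t_0+s)$. At any zero of $U$,
\begin{equation}
U'=\e^{\ell s}x_2,\qquad U''=\e^{\ell s}(x_3-\ell x_2).
\label{eq:U}
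\end{equation}

{\em Zero input.} Here $U$ is a quadratic. If $u>0$ between two zeros, then $U'<0$ and $U''<0$ at the second. So there $x_2<0$ and $x_3<100x_2<x_2$, and by \eqref{eq:U} the solution stays on the left forever after. Hence every solution eventually stays in one closed half-space, and tends to $0$. By homogeneity and compactness of the unit sphere, there is $T$ such that every solution halves its norm at some time in $[1,T]$. So $H(0)$ is globally exponentially stable.

{\em Positive input.} Let $p$ be affine. Say that a solution {\em enters} at time $t$ if, at that time,
\[
x_1=0,\qquad 0<p\le4x_2,\qquad 0\le p'\le p/3,\qquad 0\le x_3\le5x_2 .
\]
We claim that it then enters again more than $3$ time units later. By scaling we may assume $x_2=1$, so $p\le4$ and $p'\le\frac43$.

On the right let $V(\rho)=100\,U(\rho/100)$. Then $V(0)=0$, $V'(0)=1$, and $-1\le V''(0)\le-0.95$. For $0 \le \rho\le2.2$ we have $p\le4.04$, so $0<V'''=10^{-4}\e^\rho p<0.004$, and hence $-1\le V''\le-0.94$. The first positive zero of $V$ therefore lies in $[2,2.13]$, and there $V'\le-0.88$. By \eqref{eq:U} the solution crosses to the left with
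\[
x_2<0,\qquad x_3-x_2=\e^{-\rho}(99V'+100V'')<-21 .
\]

Now measure time $s$ from this crossing. On the left
\[
U(s)=-B_1s-B_2s^2+G(s),\qquad G(s)=\int_0^s\tfrac12(s-\rho)^2\e^\rho p(\rho)\,d\rho ,
\]
with $B_1>0$ and $B_2>10.5$. The Taylor series of $G$ begins at order three and has positive coefficients. So $U/s^2$ increases from $-\infty$ to $\infty$, and $U$ has a unique positive zero $s$. This zero exceeds $3$, because $p\le8.04$ on $[0,3]$ and so $G(3)\le8.04(\e^3-8.5)<94<9B_2$. At the zero,
\[
sU'=sU'-2U\ge sG'-2G=\int_0^s\rho(s-\rho)\e^\rho p(\rho)\,d\rho .
\]
Using $p(\rho)\ge\rho\,p(s)/s$, replacing $\rho$ by $s-\rho$, and using $s>3$, the new value of $x_2$ satisfies
\[
x_2=\e^{-s}U'\ge p(s)\int_0^3\rho\left(1-\frac\rho3\right)^2\e^{-\rho}\,d\rho=\frac{1-4\e^{-3}}{3}\,p(s)>\frac{p(s)}4 .
\]
Also $U''\le G''\le\e^sp(s)$, and $s^2U''=s^2U''-2U\ge s^2G''-2G>0$. Thus $x_2<x_3\le x_2+p(s)\le5x_2$, which proves the claim.

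For $p=1$, the solution through $(0,1,3)$ enters, so it meets $x_1=0$ at arbitrarily large times and does not tend to $H(1)$. For $p=t$ we have $x_1^p=t-3$ for $t\le3$, and $x^p(3)=(0,1,3)$. So $x^p$ enters at $t=3$, and $p$ is not captured.

{\em Failure of \eqref{eq:simpson}.} Let $k\ge3$, let $w^*$ be the given point, and let $p(t)=w_2^*t$. Suppose \eqref{eq:simpson} holds. Start \eqref{eq:sfocf} on $\cM_0$ at time $-T$, with $w=w^*-\ee Tw_2^*e_1$. As $\ee\to0$, $x/\ee$ converges to a solution of \eqref{eq:passage} with $|x-H(p)|\le N$ for $t\ge-T$. Letting $T\to\infty$ along a subsequence gives a solution with this bound on all of $\R$. By (F2) it is $x^p$, and by (F1) $p$ is captured, a contradiction.
\end{proof}

The second example is constructed in Appendix \ref{app:example}. It shows that Theorem \ref{th:props} applies to systems that \cite{Si18} does not cover.

\begin{theorem}
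\label{th:unstable}
For all $k\ge3$ and $m\ge1$ there exist $A_L$ and $A_R$, with all eigenvalues having negative real part, for which $H(0)$ is unstable and $\cM_0$ is passable.
\end{theorem}

\section{Centre manifolds for BEBs}
\label{sec:beb}

Consider a BEB of a continuous, piecewise-$C^1$ system in $n=k+m$ dimensions, with switching manifold $z_1=0$. Under the two genericity conditions of \cite[Proposition 2.1]{Si18}, a linear change of variables and parameter puts it in the form
\begin{equation}
\dot z=Jz-p^Lz_1^- -p^Rz_1^+ +e_n\mu+F(z,\mu).
\label{eq:beb}
\end{equation}
Here $p^L,p^R\in\R^n$ list the coefficients of the characteristic polynomials of the two Jacobian matrices. The remainder $F$ is continuous and $C^1$ on each closed half-space, and it vanishes at the origin together with its one-sided derivatives. Write $(z,\mu)=(x,v)\in\R^k\times\R^{m+1}$.

\begin{corollary}
Suppose $\cM_0$ is passable. There exists $\eta>0$ such that if $|p^X-(a^X(0),0)|\le\eta$ for $X=L,R$, then \eqref{eq:beb} has a locally invariant Lipschitz graph $x=h(v)$ in some ball about the origin. If $\cM_0$ is globally stable, then every solution that stays in the ball for $t\ge0$ approaches the graph exponentially, and every solution that stays in the ball for $t\le0$ lies in the graph.
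\end{corollary}

\begin{proof}
The Lipschitz constant of $F$ on a ball about the origin tends to zero with the radius. Compose $F$ with the nearest-point projection onto a small closed ball, and append $\dot\mu=0$. The result has the form \eqref{eq:pert}, so Proposition \ref{pr:persist} applies. For the last claim let $t\to\infty$ in $d(0)\le C\e^{-\gamma t}d(-t)$.
\end{proof}

The condition on $p^X$ says that each Jacobian matrix has $m$ small eigenvalues, with the others near those of $A_X$. In the globally stable case, and so whenever $k\le2$, all local invariant sets of the nonlinear system are therefore those of an $m$-dimensional Lipschitz ODE with parameter $\mu$. This gives an exact form of the reduction proposed in \cite[\S 5]{Si18}.

\section{Discussion}
\label{sec:conc}

For the SFOCF with attracting fast pieces, the two parts of Fenichel's theorem now have exact criteria. A slow manifold exists precisely when $\cM_0$ is passable, and it attracts all orbits uniformly precisely when $\cM_0$ is globally stable. For $k\le2$ both conditions are automatic. For $k\ge3$ neither follows from stability of $H(0)$. Repelling critical manifolds are covered by reversing time.

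We have not treated critical manifolds of saddle type. The ball in \S\ref{sec:beb} may shrink as $\ee\to0$, and it remains to obtain a version for nonlinear systems that is uniform in $\ee$. We also do not know whether capture of the two ramps implies capture of polynomials of higher degree.

\appendix

\section{Proof of Proposition \ref{pr:persist}}
\label{app:persist}

Write $Z=(x,v)$. Let $\Phi_t$ be the flow of \eqref{eq:pert}, and $\Phi_t^0$ the flow with $R=0$. We take $\eta\le1$, and decrease $\eta_0$ as needed. On any fixed bounded time interval the maps $\Phi_t$ are uniformly Lipschitz, and Gr\"onwall's inequality gives
\begin{equation}
|\Phi_t(Z)-\Phi_t^0(\tilde Z)|\le C\big(|Z-\tilde Z|+\eta|Z|\big).
\label{eq:gron}
\end{equation}

{\em Step 1: the choice of a time $T$.}
By Lemma \ref{le:cont}, $h_0$ is continuous at $\pm e_1$. So by \eqref{eq:roots} there exist $r_1,c_1>0$ such that
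\begin{equation}
e_1^{\sf T}h_0(v(t))/p(t)\ge c_1,\qquad |v(t)|\le2|p(t)| ,
\label{eq:side}
\end{equation}
whenever $t$ is at distance at least $r_1$ from the roots of $p$. The remaining times form a set $B$ covered by $m$ intervals of length $2r_1$.

Let $A(t)$ be a measurable function with values in the line segment from $A_L$ to $A_R$. Suppose that for $t \notin B$ it equals $A_L$ if $p(t)<0$ and $A_R$ if $p(t)>0$. Then the transition matrix of $\dot\xi=A(t)\xi$ over $[0,T]$ has norm at most $K_1\e^{-2\beta T}$, where
\[
K_1=K^{m+1}\exp\big(2mr_1(2\beta+\max\nolimits_X\|A_X\|)\big)
\]
depends on neither $p$ nor $T$. The norm $\Lambda=\|\e^{-TJ}\|\ge1$ grows only polynomially in $T$. So we can fix $T\ge1$ such that $\theta=2K_1\e^{-2\beta T}$ satisfies $\theta\Lambda\le\frac18$. Write $\Phi=\Phi_T=(\Phi^x,\Phi^v)$.

{\em Step 2: estimates in a cone.}
Let $\mathcal C=\{|x-h_0(v)|\le2\delta|v|\}$. We claim that if $\delta$ and $\eta_0$ are small, there is $C_1$ such that for all $Z,\tilde Z\in\mathcal C$
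\begin{align}
|\Phi^x(Z)-\Phi^x(\tilde Z)|&\le\theta|x-\tilde x|+C_1|v-\tilde v|,\label{eq:fast}\\
|\Phi^v(Z)-\Phi^v(\tilde Z)-\e^{TJ}(v-\tilde v)|&\le C\eta|Z-\tilde Z| .\label{eq:slow}
\end{align}
Inequality \eqref{eq:slow} is variation of constants. For \eqref{eq:fast}, first suppose $v \ne 0$ and $|v-\tilde v|\le\delta|v|$, and let $p$ correspond to $v$. By \eqref{eq:gron} and uniform continuity of $h_0$ on compact sets, both solutions stay within an arbitrarily small multiple of $|v|$ of $\Phi_t^0(h_0(v),v)$ on $[0,T]$, provided $\delta$ and $\eta_0$ are small. By \eqref{eq:side}, both first components then have the sign of $p(t)$ on $[0,T]\setminus B$. Hence $f(x(t))-f(\tilde x(t))=A(t)(x(t)-\tilde x(t))$ with $A(t)$ as in Step 1. Variation of constants bounds the left side of \eqref{eq:fast} by $(\frac\theta2+C\eta)|x-\tilde x|+C|v-\tilde v|$, as required. Now fix $\delta$. In the remaining case $|Z|+|\tilde Z|\le C|v-\tilde v|$, and \eqref{eq:fast} follows on enlarging $C_1$.

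Applying \eqref{eq:fast} with $R=0$ to the invariant graph of $h_0$, $j$ times in succession, gives
\[
|h_0(v)-h_0(\tilde v)|\le C(\theta\Lambda)^j(|v|+|\tilde v|)+C_1\Lambda\sum_{i<j}(\theta\Lambda)^i|v-\tilde v| .
\]
So $h_0$ is $L$-Lipschitz, where $L=4C_1\Lambda$.

{\em Step 3: the graph transform.}
Let $\|h\|_*=\sup_{v\ne0}|h(v)|/|v|$. Let $\mathcal G$ be the complete metric space of $L$-Lipschitz functions with $\|h-h_0\|_*\le\delta/2$. For $h\in\mathcal G$ let $g_h(v)=\Phi^v(h(v),v)$. By \eqref{eq:slow}, $g_h$ is a bijection with $2\Lambda$-Lipschitz inverse. So $\Phi$ maps the graph of $h$ onto the graph of a function $\Gamma h$, whose Lipschitz constant is at most $2\Lambda(\theta L+C_1)\le L$.

Let $Z\in\mathcal C$ and $(x',v')=\Phi(Z)$. Apply \eqref{eq:fast} and \eqref{eq:slow} with $\tilde Z=(h(v),v)$, and \eqref{eq:slow} with $\tilde Z=0$. For small $\eta_0$ we obtain
\begin{equation}
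|x'-\Gamma h(v')|\le2\theta|x-h(v)|,\qquad |v|\le2\Lambda|v'| .
\label{eq:key}
\end{equation}
Hence $\|\Gamma\tilde h-\Gamma h\|_*\le\frac12\|\tilde h-h\|_*$. Also $\|\Gamma h_0-h_0\|_*\le C\eta$ by \eqref{eq:gron}. Thus $\Gamma$ is a contraction of $\mathcal G$ into itself, and its fixed point $h$ satisfies (a).

Let $d(Z)=|x-h(v)|$ and $\mathcal N=\{d\le\delta|v|\}\subset\mathcal C$. By \eqref{eq:key}, $\Phi$ maps $\mathcal N$ into itself and at least halves $d/|v|$ there. So any point whose backward $\Phi$-orbit stays in $\mathcal N$ lies on the graph of $h$. For small $|t|$, the image of the graph under $\Phi_t$ lies in $\mathcal N$ and is $\Phi$-invariant, so it lies in the graph. Thus the graph is invariant under the flow.

{\em Step 4: attraction.}
Comparison with the solution through $(h(v),v)$ shows that $d(\Phi_tZ)\le Cd(Z)$ on any fixed bounded time interval. On $\mathcal N$ we have $d(\Phi Z)\le\frac14d(Z)$. This proves the first part of (b).

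Now suppose $\cM_0$ is globally stable, and let $d_0(Z)=|x-h_0(v)|$. The set $\mathcal K=\{d_0=1,\,|v|\le2/\delta\}$ is compact. So by Lemma \ref{le:global} there exists $T_1$ such that each $Z\in\mathcal K$ has $d_0(\Phi_t^0Z)<\frac14$ for some $t\in[1,T_1]$. If $Z\notin\mathcal N$, then $Z/d_0(Z)\in\mathcal K$, and in particular $|Z|\le Cd_0(Z)$. By homogeneity of $\Phi_t^0$, (a), and \eqref{eq:gron}, for some $t\in[1,T_1]$
\[
d(\Phi_tZ)\le\left(\tfrac14+C\eta\right)d_0(Z)\le\tfrac12d(Z).
\]
Thus every solution at least halves $d$ at some time in $[1,\max(T,T_1)]$. Iterating completes the proof of (b).

{\em Step 5: smoothness.}
Let $R$ be as in (c). For $s>0$ the function $h(s\,\cdot)/s$ is a fixed point of $\Gamma$, so $h$ is homogeneous.

On the hyperplane $Z_1=0$ the system reads $\dot Z_j=Z_{j+1}$ for $j\le k+m$. A $C^1$ function has zero derivative almost everywhere on its zero set. So if $Z_1(t)$ vanishes on a set of positive measure, then successively so do all components, and the solution is zero.

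We can write $\Phi(Z')-\Phi(Z'')=P(Z',Z'')(Z'-Z'')$, where $P$ is the transition matrix of a linear system whose coefficient matrix lies between those of the two pieces. As $Z',Z''\to Z\ne0$ this coefficient matrix converges for almost every $t$, since the solution through $Z$ is off the hyperplane for almost every $t$. Hence $P$ converges. So $\Phi$ is strictly differentiable, and therefore $C^1$, away from $0$.

For $v\ne0$ let $P_{xx},P_{xv},P_{vx},P_{vv}$ be the blocks of $D\Phi(h(v),v)$. By \eqref{eq:fast} and \eqref{eq:slow}, $\|P_{xx}\|\le\theta$, $\|P_{xv}\|\le C_1$, and $\|P_{vx}\|,\|P_{vv}-\e^{TJ}\|\le C\eta$. So
\[
\mathcal T_v(\Sigma)=(P_{xx}\Sigma+P_{xv})(P_{vx}\Sigma+P_{vv})^{-1}
\]
maps the ball $\|\Sigma\|\le L$ to itself, with Lipschitz constant at most $2\Lambda(\theta+CL\eta)\le\frac12$, and depends continuously on $v$. Hence there is a continuous function $\Sigma(v)$, for $v\ne0$, with values in this ball and $\Sigma(g_h(v))=\mathcal T_v(\Sigma(v))$. As $g_h$ is bi-Lipschitz, Rademacher's theorem shows that $Dh$ exists on a $g_h$-invariant set of full measure. There it satisfies the same equation, so by contraction it equals $\Sigma$. A Lipschitz function whose derivative agrees almost everywhere with a continuous function is $C^1$. \hfill$\Box$

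\section{Proof of necessity in Theorem \ref{th:iff}}
\label{app:nec}

Suppose a slow manifold exists, with Lipschitz constant $L$. Let $p$ have degree $d$, where $1\le d\le m$, and let $v(t)$ be its vector of derivatives. Constants may depend on $p$.

{\em Step 1: $x^p$ is a limit of solutions in $\cM_\ee$.}
We construct solutions $(x^\ee,w^\ee)$ in $\cM_\ee$, with $w^\ee(0)$ bounded, such that
\begin{equation}
\ee^{-d}(x^\ee,S_\ee w^\ee)\to(x^p,v)\quad\text{locally uniformly on }\R .
\label{eq:realise}
\end{equation}
Let $X$ be the side given by the sign of $p$ at $-\infty$, and extend piece $X$ of \eqref{eq:sfocf} linearly to the whole space. By perturbation of spectral subspaces in the coordinates $(x,w)$, it has an invariant subspace $w=G_\ee x$, with $G_\ee=\cO(\ee)$, on which solutions decay like $C\e^{-\beta t}$. By the same argument in the coordinates of \eqref{eq:pert}, it has an invariant subspace $x=(\Pi_X+\cO(\ee))S_\ee w$.

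Let $(\bar x,\bar w)$ be the solution in the second subspace for which $\bar v=\ee^{-d}S_\ee\bar w$ equals $v(0)$ at $t=0$. Then $\bar w(0)$ is bounded because $p$ has degree $d$, so $\bar w$ is bounded on $[-1/\ee,0]$. For $1\le s\le1/\ee$ let $\nu_j(\tau)=s^{j-1}\bar v_j(s\tau)$. Then $\frac{d\nu}{d\tau}=J\nu+\cO(\ee s|\nu|)$ and $|\nu(0)|\le Cs^d$, so $\nu(-1)=\e^{-J}\nu(0)+\cO(\ee s^{d+1})$. It follows that
\[
\bar v_1(-s)=p(-s)+\cO(\ee s^{d+1}),\qquad
\ee^{-d}\bar x_1(-s)=\frac{p(-s)}{a_k^X(0)}+\cO(\ee s^{d+1}+s^{d-1}).
\]
Fix $\kappa>0$ small and $T$ large, with $(-\infty,-T]$ regular. Then for $T\le s\le\kappa/\ee$, both $\bar w_1(-s)$ and $\bar x_1(-s)$ have the sign of side $X$, and
\begin{equation}
|\bar x_1(-s)|\ge(\ee s)^d/C .
\label{eq:margin}
\end{equation}

At time $-\kappa/\ee$ we have $\bar x=H(\bar w_1)+\cO(\ee)$. So by \eqref{eq:close} and the contraction principle, the equation $\bar x+\xi=H_\ee(\bar w+G_\ee\xi)$ has a solution $\xi=\cO(\ee)$. Let $(x^\ee,w^\ee)$ be the solution of \eqref{eq:sfocf} through this point of $\cM_\ee$. While it stays on side $X$, its distance from $(\bar x,\bar w)$ at time $-s$ is at most $C\ee\,\e^{-\beta(\kappa/\ee-s)}$. For small $\ee$ this is less than the right side of \eqref{eq:margin} for all $s\in[T,\kappa/\ee]$, as one sees by treating $s\ge\kappa/(2\ee)$ and $s\le\kappa/(2\ee)$ separately. So the solution stays on side $X$ until time $-T$, when the distance is exponentially small in $1/\ee$. This gives \eqref{eq:realise} at $t=-T$, and hence locally uniformly by continuous dependence in \eqref{eq:pert}. Finally, $|\dot w|\le C\ee|w|$ on $\cM_\ee$, so $\limsup_{\ee\to0}|w^\ee(t)|\le C$ with $C$ independent of $t$.

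{\em Step 2: ramps are captured.}
If $d=1$, then \eqref{eq:close} and \eqref{eq:realise} give $|x^p-H(p)|\le C$ on $\R$. So $p$ is captured by (F1).

{\em Step 3: adding a constant does not affect capture.}
For $c\in\R$ let $(\tilde x^\ee,\tilde w^\ee)$ be the solution in $\cM_\ee$ with $\tilde w^\ee(0)=w^\ee(0)+\ee^dce_1$. The equation for $w$ on $\cM_\ee$ is $C\ee$-Lipschitz, so
\[
|\tilde x^\ee(t)-x^\ee(t)|\le L\ee^d|c|\,\e^{C\ee|t|},\qquad t\in\R .
\]
Along a subsequence, $\ee^{-d}\tilde x^\ee$ therefore converges to a solution of \eqref{eq:passage} with input $p+c$ that stays within $L|c|$ of $x^p$. By (F2) this solution is $x^{p+c}$. By (F1), $p$ is captured if $p+c$ is.

{\em Step 4: $p+c$ is captured for some $c$.}
Let $d\ge2$, let $p_d$ be the leading coefficient of $p$, and let $c/p_d\to+\infty$. The roots of $p+c$ are $(c/p_d)^{1/d}(\zeta+o(1))$, where $\zeta^d=-1$. If $d$ is even, eventually every real time is regular, so $x^{p+c}$ never switches and $p+c$ is captured.

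If $d$ is odd, eventually exactly one root $s_c$ is within distance $r$ of the real axis, and it is real. The polynomials $q_c=(p+c)(\cdot+s_c)/|p'(s_c)|$ converge to a ramp $q=\pm t$, and all $|t|\ge r$ are regular for $q_c$. Hence $x^{q_c}\to x^q$ at $t=-r$, and so locally uniformly. By Step 2 and (F1), $x^q$ satisfies the inequality assumed in Lemma \ref{le:quiet} strictly at some $t_0>r$. So does $x^{q_c}$ for large $|c|$, and by that lemma $q_c$ is captured. Hence so is $p+c$. \hfill$\Box$

\section{Proof of Theorem \ref{th:unstable}}
\label{app:example}

We take $k=3$ and
\[
\chi_L=(\lambda+\ell_L)(\lambda^2+2c\sigma\lambda+1),\qquad
\chi_R=(\lambda+\ell_R)(\lambda^2+2c\sigma\lambda+1+\sigma),
\]
where $\{\ell_L,\ell_R\}=\{1,2\}$, $c>0$ is chosen below, and $\sigma>0$ is small. Let $\ell(u)=\ell_Lu^-+\ell_Ru^+$. In the variables $u=x_1$, $g=x_2-2c\sigma x_1$, and $\dot g=x_3-x_1-\sigma x_1^+-2c\sigma g$, equation \eqref{eq:passage} becomes
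\begin{equation}
\dot u+\ell(u)=g,\qquad \ddot g+2c\sigma\dot g+(1+\sigma1_{u>0})g=p .
\label{eq:osc}
\end{equation}

{\em Step 1: an asymmetry.}
The equation $\dot u+\ell(u)=\cos t$ contracts at rate at least $1$, so it has a globally attracting $2\pi$-periodic solution $u_*$. The zero set of any of its solutions has measure zero. Since $\ell(u_*)$ has mean zero, $u_*$ takes both signs. Each maximal interval on which $u_*>0$ contains a point where $\cos t$ changes from positive to negative, and conversely where $u_*<0$. Thus $u_*>0$ on $(t_0,t_1)$ and $u_*<0$ on $(t_1,t_0+2\pi)$, for some $-\frac\pi2<t_0<\frac\pi2<t_1<\frac{3\pi}2$, and
\[
\int_{t_0}^{t_1}\e^{\ell_Rt}\cos t\,dt=0=\int_{t_1}^{t_0+2\pi}\e^{\ell_Lt}\cos t\,dt .
\]
Let $\Delta=\cos^2t_0-\cos^2t_1$. If $\Delta=0$ then $t_1=\pi\pm t_0$. If $t_1=\pi-t_0$, the first integral is negative. If $t_1=\pi+t_0$, evaluating the integrals gives $\tan t_0=-\ell_R$ and $\tan t_0=-\ell_L$. Both cases are impossible, so $\Delta\ne0$. Exchanging $\ell_L$ and $\ell_R$ replaces $u_*(t)$ by $-u_*(t+\pi)$ and $\Delta$ by $-\Delta$. We choose the order for which $\Delta>0$, and put $c=\Delta/(8\pi)$.

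{\em Step 2: $H(0)$ is unstable.}
Let $p=0$ and $\rho^2=g^2+\dot g^2$. Then
\[
\tfrac{d}{dt}\rho^2=-\sigma\left(4c\dot g^2+2g\dot g\,1_{u>0}\right).
\]
Consider initial data with $\rho=1$ and $|u|\le2$, and a positive integer $j$. As $\sigma\to0$, the solution on $[0,2\pi j]$ converges to one with $g=\cos(t+\phi)$ and $|u(t)-u_*(t+\phi)|\le3\e^{-t}$. Along $u_*$, the integral of $-4c\dot g^2-2g\dot g\,1_{u>0}$ over a period is $-4\pi c+\Delta=\Delta/2$. The limiting functions $u$ vanish only on null sets, so dominated convergence and compactness give
\[
\lim_{\sigma\to0}\frac{\rho^2(2\pi j)-1}{\sigma}=\frac{j\Delta}2+o(j) \quad \text{as } j \to \infty,
\]
uniformly in the initial data. Fix $j$ large. For small $\sigma$, the time-$2\pi j$ map then multiplies $\rho$ by at least a fixed factor greater than $1$ on the cone $|u|\le2\rho$. It also preserves this cone, since in the limit $|u(2\pi j)|\le1+2\e^{-2\pi j}$. So there are unbounded solutions, and by homogeneity $H(0)$ is unstable.

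{\em Step 3: $\cM_0$ is passable.}
Let $p\ne0$ and consider $x^p$. Constants now depend only on $m$ and $c$. Let $W(t)=\max_{j \ge 0}\sigma^{-j}|p^{(j)}(t)|$. By Taylor's formula,
\begin{equation}
W(s)\le C(1+\sigma|t-s|)^mW(t).
\label{eq:W}
\end{equation}
Let $\kappa$ be small and $\sigma\le\kappa$. For large negative times $g$ is the polynomial solution of a linear equation, so $|g-p|\le C\sigma W$. We show that $|g-p|\le\kappa W$ for all time. Suppose this holds on $(-\infty,t]$.

For $s\le t$, $u(s)$ is the integral of $g(s')$ over $s'<s$ against a kernel lying between $\e^{-2(s-s')}$ and $\e^{-(s-s')}$. Also $|g(s')-p(s)|\le C\kappa(1+s-s')^mW(s)$. Hence $u(s)$ is non-zero and has the sign of $p(s)$, unless $s$ lies in a set $B=\{|p|\le C\kappa W\}$. By \eqref{eq:roots}, each point of $B$ is within distance $C\kappa^{1/m}/\sigma$ of a root of $p$. So $B$ is bounded and has measure at most $C\kappa^{1/m}/\sigma$. On $B\cap(-\infty,t]$ we have $|g|\le C\kappa W$.

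Let $g_0=p/(1+\sigma1_{p>0})$ and $\xi=g-g_0$. Then
\[
\ddot\xi+2c\sigma\dot\xi+(1+\sigma1_{p>0})\xi=\sigma(1_{p>0}-1_{u>0})g-\ddot g_0-2c\sigma\dot g_0 .
\]
The coefficient on the left switches at most $m$ times, so the Green's function is bounded by $C\e^{-c\sigma(t-s)}$. The first term on the right is supported in $B$ and is at most $C\sigma\kappa W$. The others consist of a function bounded by $C\sigma^2W$, and at most $m$ point masses of size at most $\sigma^2W$ at the real roots of $p$. Integrating from $-\infty$ and using \eqref{eq:W},
\[
|g(t)-p(t)|\le|\xi(t)|+\sigma|p(t)|\le C\left(\kappa^{1+1/m}+\sigma\right)W(t).
\]
Choose first $\kappa$ and then $\sigma$ so small that the right side is at most $\frac\kappa2W(t)$. These choices do not depend on $p$. By continuity, $|g-p|\le\kappa W$ on all of $\R$. So $u\ne0$ outside the bounded set $B$, and $p$ is captured. \hfill$\Box$

\end{document}
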